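\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title{Sharp stability guarantees for ensembles\\ with unbounded outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging an algorithm over randomly modified copies of its input makes it less sensitive to perturbations of the data. Barber and Samworth proved that if all outputs lie in $[0,1]$, then the mean squared effect of a perturbation is at most a constant $\tau$ determined by the perturbation and the ensembling channel. They left open whether boundedness can be relaxed or replaced by data-dependent bounds. We do both, keeping the same $\tau$. For real-valued algorithms we find the exact worst case for every output distribution: it is $\int_0^\tau R(u)^2\dd u$, where $R$ is an interquantile range. We also give guarantees that involve only the spread of the outputs around a data-dependent center. In particular, the original guarantee holds, with the same constant, when the unit interval is allowed to move with the data. These results control the Wasserstein distance between the ensembles, and not only the difference of their means. For outputs in a Hilbert space of dimension $d$, we determine the optimal data-dependent guarantee up to universal constants, for every $d$, every $\tau$ and every tail behavior. Outputs in a moving ball cost a factor of order $\min\{d,\log(e/\tau)\}$, whereas outputs in a fixed ball cost at most $\pi/2$.
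\end{abstract}

\section{Introduction}

A fitted model is hard to trust if a small change to the training data can alter it substantially. \emph{Algorithmic stability} makes this concern quantitative, and it underlies guarantees for generalization \citep{bousquet} and for distribution-free prediction \citep{jackknife}. Ensembling methods such as bagging \citep{breiman} can enforce stability even when the base algorithm is a black box. The existing guarantee for general ensembling schemes, however, assumes that the outputs are bounded, and many outputs of interest, such as regression coefficients or predictions, have no natural bound. In this work we determine what ensembling guarantees without that assumption.

\subsection{Ensembling and the role of boundedness}

We work in the setting of \citet{bs}. An algorithm $\alg$ is a function on a measurable space $\cZ$ of data sets. A perturbation is a distribution $P$ for a pair $(Z,Z')$ of original and perturbed data, and an ensembling channel is a Markov kernel $Q$ on $\cZ$. The ensembled algorithm and its stability parameter are
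\[
\alg_Q(z)=\int\alg(x)\,Q(\mathsf{d}x\mid z),\qquad
\beta_P^2(\alg_Q)=\E\|\alg_Q(Z)-\alg_Q(Z')\|^2 .
\]
The main result of \citet[Theorem 2]{bs} is that
\begin{equation}\label{eq:bs}
\beta_P^2(\alg_Q)\le\tfrac14\|T_{P,Q}\|_{L_\infty\to L_1}\qquad\text{for all }\alg:\cZ\to[0,1],
\end{equation}
where $T_{P,Q}$ is a covariance operator recalled in Section~\ref{sec:framework}. The right-hand side is the supremum of the left-hand side over such algorithms, so the constant cannot be lowered. What can be improved is the way the algorithm enters the bound, which is through the squared length of its range. Two situations show the need for this.

\begin{example}[Rare extreme outputs]\label{ex:rare}
A regression fitted to a subsample may be nearly singular for a few subsamples. These few determine the range of $\alg$, however little weight they receive in the ensemble.
\end{example}

\begin{example}[Outputs that move with the data]\label{ex:move}
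The members of an ensemble may agree closely on each data set, while their common value varies without bound from one data set to another. The range is then infinite, for a reason unrelated to the effect of a single perturbation.
\end{example}

Relaxing boundedness, or allowing bounds that depend on the data, is the first open problem listed by \citet[Section 6]{bs}.

\subsection{Related work}

\citet{soloffA} proved that bagging stabilizes any bounded algorithm against the deletion of a data point. In their Section 5.1 they also treat unbounded outputs for this channel and perturbation, by measuring changes relative to a data-dependent scale. \citet{soloffB} extended the bounded result to Hilbert and Banach spaces. \citet{bs} covered arbitrary channels and perturbations, including bounded Hilbert space-valued outputs at the price of Grothendieck's constant. Other recent work studies feature bagging \citep{ma}, bagging of base learners with stability properties of their own \citep{yang}, and the empirical stability of ensembles \citep{edelhertz}. We are not aware of an earlier extension of~\eqref{eq:bs} to unbounded outputs in terms of the same operator norm.

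Our proofs use several classical ideas. The passage from indicator functions to an integral of quantile functions is in the spirit of the covariance inequality of \citet{rio}. Randomly shifted grids are a standard device in approximation algorithms \citep{hochbaum}. The constant $\pi/2$ for bounded Hilbert space-valued functions, and its optimality, are the little Grothendieck inequality \citep{grothendieck,rietz,nesterov}. Our high-dimensional lower bound builds compactly supported kernels from the wave equation, a technique familiar from \citet{cgt}.

\subsection{Our contributions}

Write $\tau$ for the right-hand side of~\eqref{eq:bs}. After fixing notation in Section~\ref{sec:framework}, we present three groups of results in Section~\ref{sec:main}.

First, Theorem~\ref{thm:main} shows that $\beta_P^2(\alg_Q)\le\int_0^\tau R(u)^2\dd u$ for every real-valued algorithm, where $R(u)$ is the distance between the $u/2$ and $1-u/2$ quantiles of the output of a random ensemble member. This implies~\eqref{eq:bs}, and equality can hold for every $\tau$ and every output distribution (Theorem~\ref{thm:sharp}). We obtain equally sharp bounds for higher moments and for tail probabilities.

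Second, Theorem~\ref{thm:local} allows the outputs to be centered at a point that depends arbitrarily on $(Z,Z')$. As a special case, \eqref{eq:bs} holds unchanged if the two ensembles lie in a common interval of length one, wherever that interval is.

Third, we ask whether these results remain true, without dependence on the dimension, for Hilbert space-valued outputs. With a fixed center the answer is yes (Theorem~\ref{thm:hilbert}). With a data-dependent center it is no, and Theorem~\ref{thm:dimension} identifies the optimal guarantee up to universal constants.

Section~\ref{sec:examples} gives applications, including a guarantee for trimmed bagging that places no condition on the base algorithm, and Section~\ref{sec:discussion} describes what remains open. Proofs not given in the main text are in Appendix~\ref{sec:proofs}.

\section{Framework}\label{sec:framework}

All functions are measurable. The algorithm takes values in a real separable Hilbert space $\cH$ of dimension $d\in\{1,2,\dots,\infty\}$. Our only standing assumption is that $\|\alg\|$ is almost surely integrable under $Q(\cdot\mid Z)$ and $Q(\cdot\mid Z')$, so that the ensembled outputs exist. We write $\|\cdot\|_q$ for the $L_q$ norm, and $U$ for a uniform random variable on $(0,1)$.

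\subsection{The stability constant of a channel}

Let $\nu=Q(\cdot\mid Z)-Q(\cdot\mid Z')$, a random signed measure of total mass zero, and write $\nu(f)=\int f\dd\nu$. The change in the ensembled output is $\Delta=\nu(\alg)$. Define
\begin{equation}\label{eq:tau}
\tau(P,Q)=\sup_{f:\cZ\to[0,1]}\E\big[\nu(f)^2\big]\in[0,1].
\end{equation}
When the channel has densities with respect to a common base measure, $T_{P,Q}$ is the integral operator with kernel $\E[\nu(x)\nu(y)]$, where $\nu(x)$ denotes the density of $\nu$. By positive semidefiniteness and \citet[Lemma 1]{bs}, its norm equals $\sup_{|f|\le1}\E[\nu(f)^2]$. Therefore
\[
\tau(P,Q)=\tfrac14\|T_{P,Q}\|_{L_\infty\to L_1}.
\]
We use only the definition~\eqref{eq:tau}, so we do not need densities. \emph{Throughout, $\tau\in(0,1]$ is any number with $\tau(P,Q)\le\tau$.}

\subsection{Measuring the spread of an ensemble}

Given $(Z,Z')$, let $\tilde Z$ equal $Z$ or $Z'$ according to a fair coin, draw $V\sim Q(\cdot\mid\tilde Z)$, and set $X=\alg(V)$. Thus $X$ is the output of one random ensemble member. For $f\ge0$ we have
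\begin{equation}\label{eq:mass}
|\nu(f)|\le f_Q(Z)+f_Q(Z')=2\,\E[f(V)\mid Z,Z'].
\end{equation}

Suppose first that $\cH=\R$. Let $F$ be the distribution function of $X$, let $F^{-1}(u)=\inf\{t:F(t)\ge u\}$, and define the interquantile range
\[
R(u)=F^{-1}(1-u/2)-F^{-1}(u/2),\qquad 0<u<1.
\]
We also define
\[
H(t)=\nu(\one\{\alg>t\}),\qquad W=\int_\R|H(t)|\dd t .
\]
Then $W$ is the $1$-Wasserstein distance between the distributions of $\alg$ under $Q(\cdot\mid Z)$ and under $Q(\cdot\mid Z')$. Since $\Delta=\int H(t)\dd t$, we have $|\Delta|\le W$.

For general $\cH$, a \emph{center} is a function $c=c(Z,Z')$ with values in $\cH$, and we write $Y=\|X-c\|$. A \emph{tail envelope} for $Y$ is a nonincreasing function $G:(0,1]\to[0,\infty)$ with
\[
\PP\{Y>G(u)\}\le u\quad\text{for all }u\in(0,1].
\]
The upper quantile function of $Y$ is one example. For any tail envelope, $Y$ is stochastically dominated by $G(U)$.

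\section{Main results}\label{sec:main}

\subsection{Preliminaries}

The following lemma combines a uniform bound on second moments with a varying bound on first moments.

\begin{lemma}\label{lem:layer}
Let $(N(t))_{t\in\R}$ be a jointly measurable process with values in $[0,1]$ such that $\E N(t)^2\le\tau$ and $\E N(t)\le m(t)$ for all $t$. Set $S=\int N(t)\dd t$, and let $\Lambda(u)$ be the Lebesgue measure of $\{t:m(t)>u\}$.
\begin{enumerate}
\item[(a)] For every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, we have $\E\Phi(S^2)\le\int_0^\tau\Phi(\Lambda(u)^2)\dd u$.
\item[(b)] For $\delta\in(0,1]$ and $s=\min\{\delta,\sqrt{\delta\tau}\}$, we have $\PP\{S>\delta^{-1}\int_0^s\Lambda(u)\dd u\}<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be an event and let $b=\min\{\tau,\PP(B)\}$. By Cauchy--Schwarz and $0\le N\le1$,
\[
\E[\one_BN(t)N(t')]\le\min\{b,m(t),m(t')\}=\int_0^b\one\{m(t)>u\}\one\{m(t')>u\}\dd u .
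\]
Integrating over $t$ and $t'$ gives $\E[\one_BS^2]\le\int_0^b\Lambda(u)^2\dd u$. For $a\ge0$, take $B=\{S^2>a\}$ to obtain
\[
\E(S^2-a)_+\le\int_0^b\Lambda(u)^2\dd u-a\PP(B)\le\int_0^\tau(\Lambda(u)^2-a)_+\dd u .
\]
The claim follows because $\Phi(x)=\int(x-a)_+\,\kappa(\mathsf{d}a)$ for some measure $\kappa$ on $[0,\infty)$.

(b) Let $\eps=\delta^{-1}\int_0^s\Lambda(u)\dd u$, which we may assume finite, and suppose that $B=\{S>\eps\}$ has probability at least $\delta$. Then $h=\delta\one_B/\PP(B)$ satisfies $0\le h\le1$ and $\E h^2\le\E h=\delta$, so $\E[hN(t)]\le\min\{s,m(t)\}$. Hence $\delta\eps<\E[hS]\le\int\min\{s,m(t)\}\dd t=\delta\eps$, a contradiction.
\end{proof}

\subsection{Stability guarantee for unbounded outputs}

Our first theorem replaces the range of the algorithm by its interquantile ranges.

\begin{theorem}\label{thm:main}
For any real-valued algorithm $\alg$,
\begin{equation}\label{eq:main}
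\beta_P^2(\alg_Q)\le\E W^2\le\int_0^\tau R(u)^2\dd u .
\end{equation}
More generally, $\E\Phi(W^2)\le\int_0^\tau\Phi(R(u)^2)\dd u$ for every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Moreover, for every $\delta\in(0,1]$,
\begin{equation}\label{eq:tail}
\PP\{W>\eps_\delta\}<\delta,\qquad\text{where}\quad\eps_\delta=\frac1\delta\int_0^{\min\{\delta,\sqrt{\delta\tau}\}}R(u)\dd u .
\end{equation}
\end{theorem}

\begin{proof}
Let $N(t)=|H(t)|\in[0,1]$. Then $\E N(t)^2\le\tau$ by~\eqref{eq:tau}. Since $H(t)$ also equals $-\nu(\one\{\alg\le t\})$, the bound~\eqref{eq:mass} gives $\E N(t)\le m(t)=2\min\{F(t),1-F(t)\}$. The set $\{t:m(t)>u\}=\{t:u/2<F(t)<1-u/2\}$ is an interval of length $R(u)$ for all but countably many $u\in(0,1)$. Now apply Lemma~\ref{lem:layer}.
\end{proof}

If $\alg$ takes values in $[0,1]$, then $R\le1$ and we recover~\eqref{eq:bs}. Even in this case the bound~\eqref{eq:main} is strictly smaller than $\tau$, unless $X$ puts mass at least $\tau/2$ on each of $0$ and $1$. In Example~\ref{ex:rare}, extreme outputs now count in proportion to their probability. The tail bound~\eqref{eq:tail} is finite as soon as $\E|X|<\infty$.

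\begin{corollary}\label{cor:moments}
For any real-valued algorithm, any $q\ge2$ and any constant $c\in\R$,
\[
\beta_P^2(\alg_Q)\le\E W^2\le4\,\tau^{1-2/q}\,\|X-c\|_q^2 .
\]
\end{corollary}

\begin{proof}
Integrating $R(u)^q\le2^{q-1}\big(|F^{-1}(1-u/2)-c|^q+|F^{-1}(u/2)-c|^q\big)$ over $(0,1)$ gives $\int_0^1R(u)^q\dd u\le2^q\|X-c\|_q^q$. Apply H\"older's inequality to~\eqref{eq:main}.
\end{proof}

No better bound is possible in terms of $\tau$ and the distribution of $X$.

\begin{theorem}\label{thm:sharp}
Fix $\tau\in(0,1]$ and a distribution $F$ on $\R$.
\begin{enumerate}
\item[(a)] There exist $P,Q,\alg$ with $\tau(P,Q)=\tau$ and $X\sim F$ such that $|\Delta|=W$ has the distribution of $R(U)\one\{U\le\tau\}$. Thus equality holds in~\eqref{eq:main}, and in the bound for every $\Phi$.
\item[(b)] If $F$ has a finite mean, then for each $\delta\in(0,1]$ there exist $P,Q,\alg$ with $\tau(P,Q)\le\tau$ and $X\sim F$ such that $\PP\{|\Delta|\ge\eps_\delta\}\ge\delta$.
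\end{enumerate}
\end{theorem}

Taking $F$ with mass $\tau/2$ at each of $\pm1$ and the rest at $0$ shows that Corollary~\ref{cor:moments} is also attained, for every $q$ and $\tau$.

\subsection{Data-dependent stability guarantee}

Theorem~\ref{thm:main} does not yet address Example~\ref{ex:move}, because $F$ includes the variation between data sets. One could remove this variation by conditioning on $(Z,Z')$. But that replaces $\tau$ by the squared total variation distance between the two ensembles, which can be far larger \citep[Section 5]{bs}. The next result shows that this price need not be paid.

\begin{theorem}\label{thm:local}
Let $\alg$ be real-valued, let $c=c(Z,Z')$ be any center, and let $Y=|X-c|$. For every $\lambda\ge0$,
\begin{equation}\label{eq:local}
\beta_P(\alg_Q)\le\|W\|_2\le2\lambda\sqrt\tau+4\,\|(Y-\lambda)_+\|_2 .
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] if the outputs of both ensembles almost surely lie in an interval of length $L$, whose position may depend on $(Z,Z')$, then $\E W^2\le L^2\tau$;
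\item[(b)] for any tail envelope $G$ for $Y$, we have $\E W^2\le20\int_0^\tau G(u)^2\dd u$.
\end{enumerate}
\end{theorem}

The idea of the proof is to test the channel against a square wave. An interval of length $L$, wherever it lies, contains one jump of a square wave with half-period $L$. A single bounded function therefore acts as a threshold for all data sets at once.

\begin{proof}
By continuity we may assume $\lambda>0$. Set $L=2\lambda$, and for $\theta\in\R$ define
\[
g_\theta=\sum_{j\in\mathbb Z}\one_{(\theta+2jL,\ \theta+(2j+1)L]},\qquad D(\theta)=\nu(g_\theta\circ\alg).
\]
The function $g_\theta$ takes values in $\{0,1\}$ and does not depend on the data, so $\|D(\theta)\|_2\le\sqrt\tau$. Since $g_{\theta+L}=1-g_\theta$, the function $|D|$ has period $L$.

Fix $(Z,Z')$. As $H$ is integrable, for almost every $\theta$ we have the absolutely convergent expansion $D(\theta)=\sum_{k\in\mathbb Z}(-1)^kH(\theta+kL)$. Hence
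\[
|H(\theta)|\le|D(\theta)|+\sum_{k\ne0}|H(\theta+kL)| .
\]
Integrate over $\theta\in I=[c-\lambda,c+\lambda)$. The translates $I+kL$ with $k\ne0$ partition $I^c$, so
\[
W=\int_I|H|+\int_{I^c}|H|\le\int_0^L|D(\theta)|\dd\theta+2\int_{I^c}|H| .
\]
Apply~\eqref{eq:mass} to $\one\{\alg>t\}$ for $t\ge c+\lambda$, and to $\one\{\alg\le t\}$ for $t<c-\lambda$. This gives $\int_{I^c}|H|\le2\,\E[(Y-\lambda)_+\mid Z,Z']$. The inequalities of Minkowski and Jensen now yield~\eqref{eq:local}.

For (a), let $c$ be the midpoint of the interval and let $\lambda=L/2$. For (b), let $\lambda=G(\tau)$, so that $\E(Y-\lambda)_+^2\le\int_0^\tau(G(u)-\lambda)^2\dd u\le\int_0^\tau G(u)^2\dd u-\lambda^2\tau$, and use $(2a+4b)^2\le20(a^2+b^2)$.
\end{proof}

By~\eqref{eq:tau}, part (a) with $\tau=\tau(P,Q)$ is optimal for \emph{each} perturbation and channel. Part (b) is optimal up to its constant, as Theorem~\ref{thm:dimension} will show.

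Theorem~\ref{thm:local} uses one center for both ensembles. We can instead center each ensemble separately, for example at its own mean, so that $Y$ is replaced by the Monte Carlo fluctuation of a single member. The conclusion must then be truncated, since a deterministic channel has no such fluctuation at all.

\begin{proposition}\label{prop:own}
Let $\alg$ be real-valued, let $\tilde c:\cZ\to\R$, and set $\tilde Y=|X-\tilde c(\tilde Z)|$. For every $\lambda>0$,
\[
\|\min\{W,2\lambda\}\|_2\le12\lambda\sqrt\tau+4\,\|(\tilde Y-\lambda)_+\|_2 .
\]
\end{proposition}

In these results the \emph{location} of the outputs may depend on the data, but the \emph{scale} $\lambda$ is fixed. It is natural to hope for a guarantee relative to a data-dependent scale as well, like the one \citet{soloffA} obtained for bagging. For general perturbations this is false.

\begin{proposition}\label{prop:scale}
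For every integer $K\ge1$ there exist $P,Q,\alg$ with $\tau(P,Q)\le1/K$ such that $|\Delta|=\frac12L(Z,Z')>0$ almost surely, where $L(Z,Z')$ is the length of the shortest interval carrying the outputs of both ensembles.
\end{proposition}

\subsection{Hilbert space-valued outputs}

With a fixed center, the dimension plays almost no role.

\begin{theorem}\label{thm:hilbert}
Let $\alg$ take values in $\cH$, let $c\in\cH$ be a constant, and let $G$ be a tail envelope for $\|X-c\|$. Then
\[
\beta_P^2(\alg_Q)\le4\int_0^{\min\{1,\,\pi\tau/2\}}G(u)^2\dd u .
\]
No constant smaller than $\pi/2$ is valid in all dimensions.
\end{theorem}

For outputs in a fixed ball of radius $\rho$ this gives $2\pi\rho^2\tau$, which is the little Grothendieck inequality. By comparison, Theorem 10 and Proposition 13 of \citet{bs} give $4C_{\mathrm G}\rho^2\tau$, where Grothendieck's constant satisfies $C_{\mathrm G}>1.67>\pi/2$.

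In view of Theorem~\ref{thm:local}(a), one might expect a bound of order $\rho^2\tau$ for a moving ball too. This is not the case. For a nonincreasing function $G:(0,1]\to[0,\infty)$, let $B_d(\tau,G)$ be the supremum of $\beta_P^2(\alg_Q)$ over all data spaces, all $P,Q$ with $\tau(P,Q)\le\tau$, and all algorithms with values in a $d$-dimensional Hilbert space such that $G$ is a tail envelope for $\|X-c\|$ for some center $c=c(Z,Z')$. Define
\[
\Psi_d(\tau,G)=\int_0^\tau G(u)^2\dd u+\tau\sup_{\tau\le v\le1}G(v)^2\min\Big\{d,\ \log\frac{ev}{\tau}\Big\}.
\]

\begin{theorem}\label{thm:dimension}
For every $d\in\{1,2,\dots,\infty\}$, every $\tau\in(0,1]$ and every nonincreasing $G$,
\[
\tfrac18\,\Psi_d(\tau,G)\le B_d(\tau,G)\le100\,\Psi_d(\tau,G).
\]
If $d<\infty$ and $G\equiv\rho$ is constant, then also $B_d(\tau,G)\le4d\rho^2\tau$, and $B_d(\tau,G)/\tau\to4d\rho^2$ as $\tau\to0$.
\end{theorem}

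Thus, if both ensembles lie in a ball of radius $\rho$ that moves with the data, the worst-case stability is of order
\[
\rho^2\,\tau\,\min\{d,\log(e/\tau)\}.
\]
Under a moment condition, the effect of the dimension disappears. Indeed, for $q\ge2$ the upper quantile function of $Y$ satisfies $G(v)\le v^{-1/q}\|Y\|_q$, and $\log(ex)\le\frac q2x^{2/q}$ for $x\ge1$. So in every dimension, and for every center,
\[
\beta_P^2(\alg_Q)\le(100+50q)\,\tau^{1-2/q}\,\|Y\|_q^2 .
\]

\section{Stability guarantees for examples}\label{sec:examples}

Any bound on $\|T_{P,Q}\|_{L_\infty\to L_1}$ can be inserted into the results above, including those of \citet{bs} for corrupted and missing data. We describe two applications to real-valued algorithms.

\subsection{Trimmed bagging \& deleted data}

Fix data $z=(z_1,\dots,z_n)$, and let the perturbation delete a uniformly chosen point. The channel samples $m<n$ points without replacement; write $p=m/n$. By \citet{soloffA}, or \citet[Section 4.1]{bs}, we may take
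\[
\tau=\frac{1}{4(n-1)}\cdot\frac{p}{1-p}.
\]
Let $\mu$ be the distribution of the output of $\alg$ on a random bag, and let $\mu_i$ be this distribution conditional on the bag omitting point $i$. Since $\frac1n\sum_i\mu_i=\mu$, the distribution $F$ of $X$ is exactly $\mu$. The bound~\eqref{eq:main} can therefore be read off from the bagged outputs.

Because we control $W$, we are not restricted to aggregating by the mean. Robust aggregation of bags was proposed by \citet{buhlmann}. For $\alpha\in(0,1/2)$, consider the trimmed mean $M_\alpha(\mu)=(1-2\alpha)^{-1}\int_\alpha^{1-\alpha}F^{-1}(u)\dd u$.

\begin{proposition}\label{prop:trim}
For every real-valued algorithm and every data set $z$,
\[
\frac1n\sum_{i=1}^n\big(M_\alpha(\mu)-M_\alpha(\mu_i)\big)^2\le\frac{1}{4(n-1)}\cdot\frac{p}{1-p}\cdot\left(\frac{R\big(2\alpha(1-p)\big)}{1-2\alpha}\right)^2 .
\]
\end{proposition}

For $p=1/2$ and $\alpha=1/4$, this is $R(1/4)^2/(n-1)$, which depends only on the central $75\%$ of the bagged outputs.

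\subsection{Repeated perturbation \& exchangeable pairs}

Suppose that $(Z,Z')$ has the same distribution as $(Z',Z)$, as when one of $n$ i.i.d.\ data points is resampled. Let $K$ be the Markov kernel of $Z'$ given $Z$, let $J=(I+K)/2$, and take $Q=J^k$. This channel applies the perturbation a $\mathrm{Binomial}(k,1/2)$ number of times. The operator $J$ is self-adjoint on $L_2$ of the distribution of $Z$, with spectrum in $[0,1]$. So for $f:\cZ\to[0,1]$ and $g=f-1/2$, a standard spectral calculation gives
\[
\E[\nu(f)^2]=4\langle g,J^{2k}(I-J)g\rangle\le\max_{0\le x\le1}x^{2k}(1-x)\le\frac1{2k+1}.
\]
Here $X$ has the distribution of $\alg(Z)$, so Theorem~\ref{thm:main} applies with the quantiles of the base algorithm. Alternatively, suppose only that the output of $\alg$ moves by at most $\rho$ under any $k+1$ or fewer successive perturbations. Then Theorem~\ref{thm:local}(a), with the interval centered at $\alg(Z)$, gives $\E W^2\le4\rho^2/(2k+1)$, however widely $\alg(Z)$ itself varies.

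\section{Discussion}\label{sec:discussion}

The operator norm in~\eqref{eq:bs} is defined through bounded functions, but we have seen that it controls the stability of unbounded algorithms too. Some questions remain.

First, our guarantees for general tails are optimal among those that depend on the channel only through $\tau$. A particular channel may do better, and $L_2$ calculations such as those in \citet{bs} are one way to show this.

Second, we have not found the best constants in Theorem~\ref{thm:local}(b) or in the general bounds of Theorem~\ref{thm:dimension}. The constant $20$ in the former cannot be lowered to $4$, the value for a fixed center on the line. To see this, let $\cZ=\{0,1,2\}$, let $\alg$ and the channel be the identity, let $P$ be uniform on the pairs $(0,1),(1,2),(0,2)$, and let $c=(Z+Z')/2$. Then $\tau(P,Q)=2/3$ and $\beta_P^2(\alg_Q)=2$, while the upper quantile function of $Y$ has $\int_0^{2/3}G(u)^2\dd u=5/12$. So the best constant is at least $24/5$.

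Finally, we have not addressed how far the ensembled algorithm moves from the base algorithm, which is the second question raised by \citet{bs}.

\appendix

\section{Proofs}\label{sec:proofs}

In the constructions below, values of $\alg$ and $Q$ that are left unspecified do not affect the calculation.

\subsection{Proofs for real-valued outputs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts let $\cZ=(0,1)$ and $\alg=F^{-1}$. We will make $V$ uniform on $(0,1)$, so that $X\sim F$.

(a) Let $Q(\cdot\mid z)$ be the point mass at $z$. If $U\le\tau$, set $(Z,Z')=(1-U/2,U/2)$. Otherwise let $Z=Z'$ be uniform on $(\tau/2,1-\tau/2)$. Then $V$ is uniform and $\Delta=W=R(U)\one\{U\le\tau\}$. We have $\tau(P,Q)\le\PP\{Z\ne Z'\}=\tau$, with equality for $f=\one_{(1/2,1)}$.

If one requires a channel with densities, the same value is approached as follows. Split each of $(0,\tau/2]$ and $[1-\tau/2,1)$ into $2^j$ equal cells, treat the middle interval as one cell, and let $Q(\cdot\mid z)$ be uniform on the cell containing $z$. This changes neither $\tau(P,Q)$ nor the distribution of $V$. As $j\to\infty$, we have $\Delta\to R(U)\one\{U\le\tau\}$ almost surely, because $F^{-1}$ is continuous almost everywhere. Fatou's lemma then applies.

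(b) Let $s=\min\{\delta,\sqrt{\delta\tau}\}$ and $\theta=s/\delta\le1$. Let $\mu_-,\mu_\circ,\mu_+$ be uniform on $(0,s/2)$, $(s/2,1-s/2)$ and $(1-s/2,1)$; if $s=1$, then $\mu_\circ$ will receive no weight. Choose distinct points $z_-,z_\circ,z_+$ and set
\[
Q(\cdot\mid z_\pm)=\theta\mu_\pm+(1-\theta)\mu_\circ,\qquad Q(\cdot\mid z_\circ)=\mu_\circ .
\]
Let $(Z,Z')$ equal $(z_+,z_-)$ with probability $\delta$, and $(z_\circ,z_\circ)$ otherwise. The distribution of $V$ gives weight $\delta\theta/2=s/2$ to each of $\mu_\pm$, so it is uniform. Also $\tau(P,Q)=\delta\theta^2\le\tau$. With probability $\delta$, we have $\Delta=(\theta/s)\int_0^sR(u)\dd u=\eps_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:own}]
Let $\ell=6\lambda$ and $A=\ell\int_\R(H(t)-H(t+\ell))^2\dd t$. Fix $\theta$, and assign independent $\mathrm{Bernoulli}(1/2)$ labels to the intervals $(\theta+k\ell,\theta+(k+1)\ell]$ for $k\in\mathbb Z$. Let $f(z)$ be the label of the interval containing $\alg(z)$. Since $\nu$ has total mass zero, the average of $\nu(f)^2$ over the labels is
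\[
\frac14\sum_{k\in\mathbb Z}\big(H(\theta+k\ell)-H(\theta+(k+1)\ell)\big)^2 .
\]
This has expectation at most $\tau$. Integrating over $\theta\in[0,\ell]$ gives $\E A\le4\ell^2\tau$.

Now fix $(Z,Z')$ and write $\eta=2\,\E[(\tilde Y-\lambda)_+\mid Z,Z']$. Let $c_0\le c_1$ be the two centers $\tilde c(Z),\tilde c(Z')$ in increasing order, and let $\mu_0,\mu_1$ be the corresponding output distributions. Thus $\eta=\sum_{j=0}^1\int(|x-c_j|-\lambda)_+\,\mu_j(\mathsf{d}x)$. Put $a=c_0-\lambda$. As in the proof of Theorem~\ref{thm:local}, the integral of $|H|$ outside $[a,c_1+\lambda]$ is at most $\eta$. Hence, by Cauchy--Schwarz,
\[
\int_a^{a+\ell}|H|\le\int_a^{a+\ell}|H(t)-H(t-\ell)|\dd t+\int_{-\infty}^a|H|\le\sqrt A+\eta .
\]
If $c_1-c_0\le4\lambda$, then $a+\ell\ge c_1+\lambda$, and so $W\le\int_a^{a+\ell}|H|+\eta$. Otherwise $[c_0+\lambda,c_0+3\lambda]\subseteq[c_0+\lambda,c_1-\lambda]$. Integrating
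\[
|H(t)|\ge1-\mu_0((t,\infty))-\mu_1((-\infty,t])
\]
over $[c_0+\lambda,c_0+3\lambda]$ then gives $2\lambda\le\int_a^{a+\ell}|H|+\eta$. In both cases $\min\{W,2\lambda\}\le\sqrt A+2\eta$, and we conclude by taking $L_2$ norms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Let $\cZ$ be the disjoint union of $[0,1)$ and the set of its dyadic subintervals. Let $Q(\cdot\mid I)$ be uniform on $I$, and let $\alg(x)=x$ for $x\in[0,1)$. Draw $k$ uniformly from $\{0,\dots,K-1\}$, draw a dyadic interval $I$ of length $2^{-k}$ uniformly, and let $Z$ and $Z'$ be its right and left halves. Then $\Delta=|I|/2$ and $L(Z,Z')=|I|$.

Let $h_I$ be the Haar function on $I$, normalized in $L_2[0,1)$. For $f:\cZ\to[0,1]$ we have $|\nu(f)|=2|I|^{-1/2}|\langle f-1/2,h_I\rangle|$. Each eligible $I$ has probability $|I|/K$, so Bessel's inequality gives
\[
\E[\nu(f)^2]\le\frac4K\sum_I\langle f-1/2,h_I\rangle^2\le\frac1K .\qedhere
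\]
\end{proof}

\subsection{Proofs for Hilbert space-valued outputs}

For the upper bounds we may assume $d<\infty$. Indeed, projecting onto the first $k$ vectors of an orthonormal basis preserves tail envelopes, we have $\Psi_k\le\Psi_\infty$, and the stability parameters converge monotonically as $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
We first recall the standard proof that
\begin{equation}\label{eq:little}
\E\|\nu(f)\|^2\le2\pi\tau\quad\text{whenever }\sup_z\|f(z)\|\le1 .
\end{equation}
By appending a coordinate, we may assume $\|f\|\equiv1$. For a standard Gaussian vector $g$, let $s_g(z)=\operatorname{sign}\langle g,f(z)\rangle$. Then $\E[\nu(s_g)^2]\le4\tau$ for each $g$. On the other hand, averaging over $g$ gives
\[
\E_g[\nu(s_g)^2]=\frac2\pi\iint\arcsin\langle f(z),f(z')\rangle\,\nu(\mathsf{d}z)\,\nu(\mathsf{d}z')=\frac2\pi\sum_{k\ge1}a_k\|\nu(f^{\otimes k})\|^2\ge\frac2\pi\|\nu(f)\|^2,
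\]
where the Taylor coefficients $a_k$ of $\arcsin$ are nonnegative and summable, with $a_1=1$. This proves~\eqref{eq:little}.

For $t>0$, let $f_t=\frac{\alg-c}{\|\alg-c\|}\one\{\|\alg-c\|>t\}$ and $N(t)=\frac12\|\nu(f_t)\|\in[0,1]$; set $N(t)=0$ for $t\le0$. Since $\alg-c=\int_0^\infty f_t\dd t$, we have $\|\Delta\|\le2\int N(t)\dd t$. By~\eqref{eq:little}, $\E N(t)^2\le\min\{1,\pi\tau/2\}$. Also $\E N(t)\le\PP\{Y>t\}$ for $t>0$, and $\{t>0:\PP\{Y>t\}>u\}$ has measure at most $G(u)$. The bound follows from Lemma~\ref{lem:layer}(a), with $\min\{1,\pi\tau/2\}$ in place of $\tau$.

For optimality we use Grothendieck's Gaussian example. Let $\cZ$ be the disjoint union of $\R^d$ and $\{\pm1,\dots,\pm d\}$, and let $\alg(x)=x/\|x\|$. Let $Q(\cdot\mid\pm i)$ have density $\sqrt{2\pi}(\pm x_i)_+$ with respect to the standard Gaussian distribution, and let $P$ be uniform on the pairs $(i,-i)$, $1\le i\le d$. For $f:\cZ\to[0,1]$ and any unit vector $w$, we have $\E[f(g)\langle w,g\rangle]\le\E(g_1)_+=1/\sqrt{2\pi}$. Therefore
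\[
\E[\nu(f)^2]=\frac{2\pi}{d}\big\|\E[f(g)g]\big\|^2\le\frac1d .
\]
So we may take $\tau=1/d$, $c=0$ and $G\equiv1$. Finally, $\beta_P^2(\alg_Q)=2\pi(\E\|g\|)^2/d^2=(1+o(1))\,2\pi\tau$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, upper bounds]
When $G\equiv\rho$, applying Theorem~\ref{thm:local}(a) to each coordinate gives the bound $4d\rho^2\tau$.

For general $G$, let $M$ be the supremum in the definition of $\Psi_d$, and let $\lambda=2\sqrt M$. Let $\xi$ be uniform on the sphere of radius $\sqrt d$, independently of everything else, so that $\E\langle\xi,x\rangle^2=\|x\|^2$. Apply~\eqref{eq:local} to $\langle\xi,\alg\rangle$ with center $\langle\xi,c\rangle$, square, and average over $\xi$. By rotation invariance and stochastic domination,
\begin{equation}\label{eq:proj}
\beta_P^2(\alg_Q)\le20\Big(\lambda^2\tau+\int_0^1\E\big(|\xi_1|G(v)-\lambda\big)_+^2\dd v\Big).
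\end{equation}
The part of the integral with $v\le\tau$ is at most $\int_0^\tau G(v)^2\dd v$.

A standard Gaussian vector has the distribution of $\xi$ times an independent scalar with second moment one. By Jensen's inequality, the even moments of $\xi_1$ are thus at most the Gaussian ones, so $\PP\{|\xi_1|>t\}\le2e^{-t^2/2}$. Consequently, for $a\ge0$,
\[
\E(|\xi_1|-a)_+^2\le\int_0^\infty4te^{-(a+t)^2/2}\dd t\le4e^{-a^2/2}.
\]
Let $v>\tau$ and $\ell=\log(ev/\tau)\ge1$. If $d\le\ell$, then $|\xi_1|G(v)\le\sqrt d\,G(v)\le\sqrt M$, and the integrand in~\eqref{eq:proj} vanishes. Otherwise $G(v)\le\sqrt{M/\ell}$, and the integrand is at most
\[
\frac M\ell\,\E\big(|\xi_1|-2\sqrt\ell\big)_+^2\le4Me^{-2\ell}=\frac{4M\tau^2}{e^2v^2}.
\]
The integral of the right-hand side over $v>\tau$ is at most $M\tau$. Thus~\eqref{eq:proj} is at most $20\int_0^\tau G(v)^2\dd v+100M\tau\le100\,\Psi_d(\tau,G)$.
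\end{proof}

The lower bound needs signed kernels that are supported in a ball and shift the mean by a large amount, but have a small effect on every bounded function. Let $\B_s$ be the closed ball of radius $s$ in $\R^d$, with volume $|\B_s|$, and write $\hat f(\omega)=\int f(x)e^{-\mathrm i\langle x,\omega\rangle}\dd x$.

\begin{lemma}\label{lem:wave}
For $d<\infty$ and $\eps\in(0,1)$, there are real functions $\psi_1,\dots,\psi_d\in L_2(\R^d)$, supported in $\B_1$, such that
\[
\int\psi_j=0,\qquad\int x\,\psi_j(x)\dd x=(1-\eps)e_j,\qquad\|\psi_j\|_1\le\eps^{-d/2},\qquad\sum_{j=1}^d|\hat\psi_j|^2\le1 ,
\]
where $e_1,\dots,e_d$ is the standard basis.
\end{lemma}

\begin{proof}
Let $\varphi$ be the uniform density on $\B_\eps$, and define $\psi_j$ by
\[
\hat\psi_j(\omega)=-\mathrm i\,\omega_j\,\frac{\sin((1-\eps)\|\omega\|)}{\|\omega\|}\,\hat\varphi(\omega).
\]
Then $\sum_j|\hat\psi_j|^2\le|\hat\varphi|^2\le1$, and Plancherel's theorem gives $\|\psi_j\|_2\le\|\varphi\|_2=|\B_\eps|^{-1/2}$. Each $\psi_j$ is real, since $\hat\psi_j(-\omega)=\overline{\hat\psi_j(\omega)}$.

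To find the support, we use the Paley--Wiener--Schwartz theorem \citep[Theorem 7.3.1]{hormander}: an entire function on $\mathbb C^d$ bounded by $C(1+\|\zeta\|)^ke^{\|\operatorname{Im}\zeta\|}$ is the Fourier transform of a distribution supported in $\B_1$. If $w^2=\sum_j\zeta_j^2$, then $2(\operatorname{Im}w)^2=|w^2|-\operatorname{Re}w^2\le2\|\operatorname{Im}\zeta\|^2$. Hence
\[
\frac{\sin((1-\eps)w)}{w}=\int_0^{1-\eps}\cos(tw)\dd t,
\]
which is an entire function of $\zeta$, is bounded by $e^{(1-\eps)\|\operatorname{Im}\zeta\|}$. As $|\hat\varphi(\zeta)|\le e^{\eps\|\operatorname{Im}\zeta\|}$, the theorem shows that $\psi_j$ is supported in $\B_1$.

It follows that $\|\psi_j\|_1\le|\B_1|^{1/2}\|\psi_j\|_2\le\eps^{-d/2}$. The two moment identities follow from $\hat\psi_j(0)=0$ and $\mathrm i\nabla\hat\psi_j(0)=(1-\eps)e_j$.
\end{proof}

\begin{lemma}\label{lem:example}
Let $d<\infty$, $\eps\in(0,1)$ and $v\in(0,1]$, and suppose that $0<\tau\le v\eps^d/d$. There exist $P,Q$ with $\tau(P,Q)\le\tau$, an $\R^d$-valued algorithm $\alg$ and a center $c$, such that $Y\le1$ almost surely, $\PP\{Y>0\}\le v$, and
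\[
\beta_P^2(\alg_Q)=4d\tau\,\frac{(1-\eps)^2}{1+\eps}.
\]
\end{lemma}

\begin{proof}
Let $\cZ$ consist of $\R^d\times\{0,\pm1,\dots,\pm d\}$ and one extra point $*$. Set $\alg(x,j)=x$ and $\alg(*)=0$, and let $Q(\cdot\mid*)$ be the point mass at $*$. Define $a>0$ by $a^2=4d\tau/((1+\eps)v)$. Then $a\le2\eps^{d/2}$, so $a\|\psi_j\|_1/2\le1$ for the functions of Lemma~\ref{lem:wave}. For $1\le j\le d$, let $Q(\cdot\mid(x,\pm j))$ be the distribution of $(x+y,0)$, where $y$ has the probability density
\[
a\,(\pm\psi_j)_++\big(1-a\|\psi_j\|_1/2\big)\,\one_{\B_1}/|\B_1| .
\]
Choose $s$ with $(1+1/s)^d\le1+\eps$. With probability $v$, let $(Z,Z')=((x,j),(x,-j))$, where $x$ and $j$ are independent and uniform on $\B_s$ and $\{1,\dots,d\}$. Otherwise let $Z=Z'=*$. With $c=\alg(Z)$, the claims about $Y$ hold.

In the first case, $\nu(f)=a\int f(x+y,0)\psi_j(y)\dd y$, and in the second $\nu=0$. Taking $f=\alg$ gives $\beta_P^2(\alg_Q)=va^2(1-\eps)^2$, as claimed. For $f:\cZ\to[0,1]$, let $g=(f(\cdot,0)-1/2)\one_{\B_{s+1}}$. Since $\psi_j$ has integral zero and is supported in $\B_1$, we may replace $f(\cdot,0)$ by $g$ in the formula for $\nu(f)$. Plancherel's theorem and $\sum_j|\hat\psi_j|^2\le1$ now give
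\[
\E[\nu(f)^2]\le\frac{va^2}{d\,|\B_s|}\sum_{j=1}^d\int_{\R^d}\Big(\int g(x+y)\psi_j(y)\dd y\Big)^2\dd x\le\frac{va^2\|g\|_2^2}{d\,|\B_s|}\le\frac{va^2|\B_{s+1}|}{4d\,|\B_s|}\le\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, lower bounds]
We first show that
\begin{equation}\label{eq:lower1}
B_d(\tau,G)\ge4\int_0^\tau G(u)^2\dd u .
\end{equation}
Let $\cZ=n^{-1}\mathbb Z$, viewed as a subset of a line in $\cH$. Let $\alg$ and the channel be the identity, let $c=0$, and set
\[
Z=-Z'=n^{-1}\lfloor nG(U)\rfloor\one\{U\le\tau\}.
\]
Then $\tau(P,Q)\le\PP\{Z\ne Z'\}\le\tau$ and $Y\le G(U)$. Letting $n\to\infty$ gives~\eqref{eq:lower1}.

Next fix $v\in[\tau,1]$ and let $k=\min\{d,\log(ev/\tau)\}$. We claim that
\begin{equation}\label{eq:lower2}
B_d(\tau,G)\ge\tfrac{2}{15}\,\tau kG(v)^2 .
\end{equation}
If $k<5$, this follows from~\eqref{eq:lower1}, since $G\ge G(v)$ on $(0,\tau]$. If $k\ge5$, let $d'=\lfloor(k-1)/2\rfloor$. Then $k/5\le d'\le d$ and $\tau/v\le e^{-2d'}\le2^{-d'}/d'$. Apply Lemma~\ref{lem:example} in dimension $d'$ with $\eps=1/2$, and multiply the algorithm and center by $G(v)$. Now $Y\le G(v)$ and $\PP\{Y>0\}\le v$, so $G$ is a tail envelope. The stability parameter is $\frac23d'\tau G(v)^2$, which proves~\eqref{eq:lower2}.

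Combining~\eqref{eq:lower1} and~\eqref{eq:lower2} gives $\Psi_d\le(\frac14+\frac{15}2)B_d\le8B_d$. Finally, if $G\equiv\rho$ and $d<\infty$, then Lemma~\ref{lem:example} with $v=1$ gives $B_d(\tau,G)\ge4d\rho^2\tau(1-\eps)^2/(1+\eps)$ for all $\tau\le\eps^d/d$. Letting $\tau\to0$ and then $\eps\to0$ proves the stated limit.
\end{proof}

\subsection{Proofs for examples}

\begin{proof}[Proof of Proposition~\ref{prop:trim}]
Let $a=F^{-1}(\alpha(1-p))$ and $b=F^{-1}(1-\alpha(1-p))$, so that $b-a=R(2\alpha(1-p))$. Since $\mu_i\le\mu/(1-p)$, each of $\mu,\mu_1,\dots,\mu_n$ puts mass at most $\alpha$ on $(-\infty,a)$ and at most $\alpha$ on $(b,\infty)$. Their quantiles at levels in $(\alpha,1-\alpha)$ therefore lie in $[a,b]$, and clipping the output of $\alg$ to $[a,b]$ changes none of the trimmed means.

The $1$-Wasserstein distance on $\R$ equals the $L_1$ distance between quantile functions. Hence $|M_\alpha(\mu)-M_\alpha(\mu_i)|\le W_i/(1-2\alpha)$, where $W_i$ is the Wasserstein distance between the clipped versions of $\mu$ and $\mu_i$. Because $z$ is fixed, $a$ and $b$ are constants. Theorem~\ref{thm:main}, applied to the clipped algorithm, gives $\frac1n\sum_iW_i^2\le(b-a)^2\tau$.
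\end{proof}

\end{document}
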